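\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\1}{\mathbf 1}
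\newcommand{\ul}{\underline}
\newcommand{\gDi}{\mathbf{Di}}
\newcommand{\gOp}{\mathbf{Op}}
\newcommand{\gR}{\mathbf{R}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Diop}{Diop}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\title{Frobenius monoidal $\infty$-functors and duality without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melani and Pourcelot proved that an oriented right adjoint between rigid symmetric monoidal $1$-categories preserves algebras over dioperads up to a twist, and asked for an $\infty$-categorical version. We prove such a theorem for enriched $\infty$-categories, with no rigidity assumption and with arbitrary invertible twists on both sides. We also prove uniqueness: the space of coherent Frobenius monoidal structures extending a given orientation is contractible.

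When the source is generated by dualizable objects, every Frobenius monoidal structure on the right adjoint arises in this way. In particular, the global sections functor of an oriented derived stack is a twisted Frobenius monoidal $\infty$-functor, in exactly one way for each orientation.
\end{abstract}
\tableofcontents

\section{Introduction}

A dioperad encodes operations with several inputs and several outputs, composed along trees. Lie bialgebras and Frobenius algebras are the standard examples of the structures it can describe. Every symmetric monoidal category $\cC$ has an underlying dioperad $\cU\cC$, and Melani and Pourcelot \cite[Theorem B]{MP} identified the morphisms $\cU\cC\to\cU\cD$ with Frobenius monoidal functors.

Their main result \cite[Theorem A]{MP} produces such morphisms from Poincar\'e duality. Let $F\colon\cD\rightleftarrows\cC\colon G$ be an adjunction between \emph{rigid} enriched symmetric monoidal \emph{$1$-categories}, with $F$ symmetric monoidal. Given a nondegenerate trace $G\1\to\1$ of degree $-d$, they show that $G$ takes algebras over a dioperad $P$ to algebras over its twist $P\{-d\}$. The motivating examples, however, are derived. They therefore propose to define Frobenius monoidal $\infty$-functors as morphisms of $\infty$-dioperads, and they expect that $\Perf(X)\to\Perf(k)$ is one whenever $X$ is an oriented derived stack in the sense of \cite{PTVV}.

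We prove this, remove the rigidity assumption, and show that the resulting structure is unique. From now on, categories and dioperads are $\infty$-categories and $\infty$-dioperads, enriched over a presentably symmetric monoidal $\infty$-category $\cV$. An invertible object $K\in\cC$ determines a dioperad $\cU_K\cC$ with operations
\[
\cU_K\cC(x_1,\dots,x_n;y_1,\dots,y_m)\simeq\cC\bigl(x_1\otimes\dots\otimes x_n,\ y_1\otimes\dots\otimes y_m\otimes K^{\otimes(1-m)}\bigr).
\]
Let $G\colon\cC\to\cD$ be lax symmetric monoidal and let $K\in\cC$, $L\in\cD$ be invertible. We write $\Frob_{K,L}(G)$ for the space of morphisms $\cU_K\cC\to\cU_L\cD$ extending $G$ with its lax structure. Evaluating on $\id_K$, viewed as an operation without outputs, gives the \emph{trace} map
\[
\tr\colon\Frob_{K,L}(G)\longrightarrow\Map(GK,L).
\]

Suppose that $G$ is right adjoint to a symmetric monoidal functor $F$ and satisfies the projection formula $q\otimes Gx\simeq G(Fq\otimes x)$, which is automatic for rigid $\cD$. We call $\xi\colon GK\to L$ an \emph{orientation} if it induces equivalences $\cC(x,Fq\otimes K)\simeq\cD(Gx,q\otimes L)$ for all $x$ and $q$. For rigid categories, $K=\1$ and $L=d^{-1}$, this is the notion of \cite{MP}. Our main result is the following.

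\begin{thmintro}[Thm.~\ref{thm:main}, Cor.~\ref{cor:algebras}]\label{thm:A}
For every orientation $\xi$, the fibre of $\tr$ over $\xi$ is contractible. That is, $G$ extends to a morphism of dioperads $\cU_K\cC\to\cU_L\cD$ with trace $\xi$, uniquely up to contractible choice. If $K=\1$ and $L=d^{-1}$ with $d\in\cV$ invertible, then $G$ sends $P$-algebras to $P\{-d\}$-algebras for every dioperad $P$.
\end{thmintro}

No rigidity is required of $\cC$ or $\cD$. The theorem thus applies to local systems of arbitrary spectra on a closed manifold, orientable or not. When there are enough dualizable objects, orientations account for all Frobenius monoidal structures.

\begin{thmintro}[Cor.~\ref{cor:converse}]\label{thm:B}
Assume moreover that $\cC$ is generated by dualizable objects under colimits preserved by $G$. Then $\tr$ is an equivalence from $\Frob_{K,L}(G)$ onto the space of orientations. This space is either empty or a torsor under $\mathrm{Aut}(\1_\cC)$.
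\end{thmintro}

The generation hypothesis cannot be dropped, and dioperads cannot be replaced by properads (Remark~\ref{rk:sharp}). If every object of the source has a dual, the adjunction itself becomes unnecessary.

\begin{thmintro}[Thm.~\ref{thm:duals}]\label{thm:C}
Let $\cC$ be $*$-autonomous with dualizing object $K$, let $Q$ be any dioperad, and let $G$ be a morphism between their underlying operads. The space of extensions of $G$ to a morphism of dioperads is equivalent to the space of nondegenerate traces $\xi\in Q(GK;\emptyset)$.
\end{thmintro}

The proof of Theorem~\ref{thm:A} goes as follows. A dioperad $P$ determines an operad $P^\pm$ with two colors $x^+,x^-$ for each color $x$, whose operations are those of $P$ with one leg chosen as root. One can recover $P$ from $P^\pm$ and a right module over it. The projection formula and the orientation imply that $F\colon(\cU\cD)^\pm\to(\cU\cC)^\pm$ has a right adjoint \emph{as a morphism of operads}, and this adjoint supplies all the coherences at once. For uniqueness, we show that it is initial among the candidate structures, using a resolution by free algebras.

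\paragraph{Related works and vistas.}
For $1$-categories and without twists, Frobenius monoidal structures on ambidextrous adjoints are known beyond the rigid case. See Flake, Laugwitz and Posur \cite[Theorem A]{FLP}, and the earlier work of Balan \cite{Balan} and Dell'Ambrogio \cite{DA}. These results do not address higher coherences.

The idea of describing a cyclic operad by an operad and a right module is not ours. It appears in work of Willwacher \cite{Wil}, and for $\infty$-operads in work of Barkan and Steinebrunner, presented in \cite[\S4.3]{Ste}. Arakawa, Carmona and Pratali \cite[\S6]{ACP} treat it by comparing the colored operads that govern the two structures. Proposition~\ref{prop:recognition} is the variant for colored enriched dioperads. We include a proof but claim no originality for it. Likewise, the unenriched case of Theorem~\ref{thm:C} is essentially a consequence of the theorem of Barkan and Steinebrunner. What is new, as far as we know, is Theorem~\ref{thm:A}, both existence and uniqueness in the absence of duals, together with Theorem~\ref{thm:B}.

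We do not treat two further problems raised in \cite{MP}, namely Day convolution for $\infty$-dioperads and the application to the Poisson AKSZ construction.

\subsection*{Notations and conventions}

\paragraph*{On enriched categories.}
We write $\cS$ for spaces and $|v|=\Map(\1,v)$ for $v\in\cV$. An \emph{element} of $v$ is a point of $|v|$. A symmetric monoidal $\cV$-category is given as a small full symmetric monoidal subcategory $\cC$ of a presentably symmetric monoidal $\cV$-algebra $\cV\to\widehat\cC$, for instance of its enriched presheaves. The object $\cC(x,y)\in\cV$ represents $v\mapsto\Map(v\otimes x,y)$. Symmetric monoidal functors are restrictions of morphisms of such algebras. Large categories are treated by enlarging the universe.

We often write $xy$ for $x\otimes y$. Computations with individual morphisms take place in homotopy categories. They are only used to check properties, such as the invertibility of a map.

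\paragraph*{On operads.}
An \emph{operad} without further qualification is an $\infty$-operad in the sense of \cite{HA}. We write $Z(\ul a;a_0)$ for its spaces of operations and $\Env(Z)$ for its symmetric monoidal envelope. Sets are regarded as operads with only identity operations. Presheaves on a symmetric monoidal category carry the Day convolution.

\section{Recollections on operads and dioperads}

This section fixes our model for enriched dioperads and lists the results we quote. It also explains how to encode an enrichment by additional inputs, which lets us work with unenriched operads in Section~\ref{sec:main}.

\subsection{Trees and dioperads}

For a set $S$, let $S^\pm=\{x^+,x^-:x\in S\}$, and let $a\mapsto\bar a$ be the involution changing the sign. A \emph{profile} is a finite list in $S^\pm$. A \emph{tree} is a finite, connected, simply connected directed graph with legs, whose edges are colored by $S$. Legs count as edges. An edge of color $x$ contributes $x^+$ to the profile of the vertex it enters, and $x^-$ to that of the vertex it leaves. The legs give a boundary profile in the same way. We allow the tree with one edge and no vertex, whose boundary is $(x^+,x^-)$.

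Let $\gDi_S$ be the following operad in sets. Its colors are the profiles. An operation $(c_1,\dots,c_n)\to c$ is an isomorphism class of trees with vertices numbered $1,\dots,n$, together with orderings at the vertices and on the boundary that give the profiles $c_i$ and $c$. Composition is substitution of trees into vertices. Rooted trees colored by a set $I$ similarly form the operad $\gOp_I$ governing $I$-colored operads. In both operads the symmetric groups act freely.

\begin{df}
The categories of \emph{dioperads} with colors $S$ and of \emph{$\cV$-operads} with colors $I$ are $\Diop_S(\cV)=\Alg_{\gDi_S}(\cV)$ and $\Op_I(\cV)=\Alg_{\gOp_I}(\cV)$. A morphism $P\to Q$ over a map of colors $\varphi$ is a morphism $P\to\varphi^*Q$.
\end{df}

See \cite[\S7]{CHa} and \cite[\S5]{CH} for the comparison with Segal presheaves. When $\cV$ is a $1$-category these are the classical notions. We write $P\langle c\rangle$ for the value of $P$ on a profile $c$, and $P(\ul x;\ul y)=P\langle\ul x^+,\ul y^-\rangle$.

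Given a rooted tree colored by $S^\pm$, direct its positive edges towards the root and its negative edges away from it. This defines a morphism $\gOp_{S^\pm}\to\gDi_S$. Restricting along it, we obtain from a dioperad $P$ its \emph{rooted operad}
\[
P^\pm\in\Op_{S^\pm}(\cV),\qquad P^\pm(\ul a;a_0)=P\langle\ul a,\bar a_0\rangle.
\]
The restriction $P^+$ of $P^\pm$ to the positive colors is the \emph{underlying operad} of $P$.

\subsection{Standard results}

We use the following facts. Here $\cE$ is presentably symmetric monoidal.
\begin{enumerate}
\item[(F1)] Equivalences and sifted colimits in $\Alg_Z(\cE)$ are detected colorwise. Restriction along a morphism of small operads $j\colon Y\to Z$ has a left adjoint, given by
\[
j_!A(z)=\colim_{(j\ul y\to z)\in\Env(Y)_{/z}}A(y_1)\otimes\dots\otimes A(y_n)
\]
\cite[\S\S3.1.3, 3.2.2, 3.2.3]{HA}.

\item[(F2)] A conservative right adjoint is monadic if its source has geometric realizations and it preserves them. Every object of the source is then a realization of free objects. A functor between two categories monadic over the same base is an equivalence if it commutes with the forgetful functors and preserves free objects \cite[\S4.7.3]{HA}.

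\item[(F3)] Let $F\colon Y\to Z$ be a morphism of operads. Suppose that for each color $z$ there is an arrow $\epsilon_z\colon F(Rz)\to z$ inducing equivalences $Y(\ul y;Rz)\simeq Z(F\ul y;z)$ for all lists $\ul y$. Then $R$ extends to a morphism of operads right adjoint to $F$, with counit $\epsilon$. Indeed, lists of the arrows $\epsilon_z$ are universal arrows for $Y^\otimes\to Z^\otimes$, so they define an adjunction relative to $\mathrm{Fin}_*$ \cite[\S7.3.2]{HA}.

\item[(F4)] For a simplicial operad with free symmetric group actions, algebras in $\cS$ are obtained from strict algebras in simplicial sets by inverting weak equivalences \cite[\S7]{PS}. The category $\Op_I(\cS)$ is equivalent to the full subcategory of operads under $I$ on those for which the map from $I$ is essentially surjective \cite[\S\S3, 5]{CH}, \cite{Bar}.

\item[(F5)] A symmetric monoidal $\infty$-category has, functorially, an underlying $\infty$-properad \cite{BS}. Restricting to trees gives a dioperad in $\cS$ with operations $\Map(\bigotimes x_i,\bigotimes y_j)$, the expected compositions, and the usual underlying operad.
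\end{enumerate}

\subsection{Enrichment by additional inputs}

Let $\cW\subset\cV$ be a small full symmetric monoidal subcategory, also viewed as an operad. We always take it large enough to contain all the objects of operations under consideration.

\begin{lm}\label{lm:collage}
There is a fully faithful functor $O\mapsto O^\flat$ from $\Op_I(\cW)$ to operads under $\cW\sqcup I$, compatible with change of colors. The operad $O^\flat$ has colors $\cW\sqcup I$. Its operations with output in $\cW$ are exactly those of $\cW$, and for $\ul a,a_0$ in $I$,
\[
O^\flat(v_1,\dots,v_k,\ul a;a_0)=\Map\bigl(v_1\otimes\dots\otimes v_k,\,O(\ul a;a_0)\bigr).
\]
\end{lm}

\begin{proof}
Present $\cW$ by a cofibrant and fibrant simplicial operad $W$. Let $Z$ be a simplicial operad under $W$ with colors $\Ob W\sqcup I$. The simplicial sets $Z(\ul v,\ul a;a_0)$ form a strict algebra over $\gOp_I\times\Env(W)^{\mathrm{op}}$. Here trees act by composition, carrying the inputs $\ul v$ along, and $W$ acts on these inputs.

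This construction has a fully faithful left adjoint, which completes such an algebra by declaring the operations with output in $W$ to be those of $W$. Both adjoints preserve weak equivalences, so the left adjoint stays fully faithful after inverting them. By (F4), its target is then a full subcategory of operads under $\cW\sqcup I$. By (F4) and the universal property of Day convolution \cite[\S2.2.6]{HA}, its source is $\Op_I(\PSh(\Env\cW))$. This contains $\Op_I(\cW)$ as a full subcategory, because $\cW\to\PSh(\Env\cW)$ is a fully faithful morphism of operads.
\end{proof}

\begin{cor}[Change of colors]\label{cor:colors}
Let $O,O'\in\Op_I(\cV)$.
\begin{enumerate}
\item Given $\varphi,\psi\colon J\to I$, equivalences $\varphi(j)\simeq\psi(j)$ in $O$ induce an equivalence $\varphi^*O\simeq\psi^*O$.
\item Let $J\subset I$. For each $i\notin J$, suppose given an equivalence $e_i\colon r_i\to i$ in $O$ with $r_i\in J$. Then extensions $R\colon O\to O'$ of a given morphism $O|_J\to O'|_J$ correspond, via $R\mapsto(Re_i)_i$, to families of equivalences $r_i\to i$ in $O'$.
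\end{enumerate}
\end{cor}

\begin{proof}
In (1), the operads $(\varphi^*O)^\flat$ and $(\psi^*O)^\flat$ are the same full suboperad of $O^\flat$, and the given equivalences identify them under $\cW\sqcup J$. In (2), the morphism $(O|_J)^\flat\to O^\flat$ is an equivalence of operads. An extension therefore consists only of an identification of the image of $i\simeq r_i$ with $i$, for each $i\notin J$.
\end{proof}

Let $\cC$ be a symmetric monoidal $\cV$-category. Applying (F5) to $\cW\to\widehat\cC$ gives a dioperad in $\cS$ under $\cW$, with colors $\Ob\cW\sqcup\Ob\cC$. The construction in the proof of Lemma~\ref{lm:collage}, with $\gDi_{\Ob\cC}$ in place of $\gOp_I$, turns it into the \emph{underlying dioperad} $\cU\cC$. It satisfies $\cU\cC(\ul x;\ul y)=\cC(\bigotimes x_i,\bigotimes y_j)$ and is functorial in $\cC$. A \emph{$P$-algebra} in $\cC$ is a morphism $P\to\cU\cC$.

We put $\cC^\pm=(\cU\cC)^\pm$ and $\cC^+=(\cU\cC)^+$. A \emph{lax symmetric monoidal functor} is a morphism $\cC^+\to\cD^+$. If $p$ and $q$ are the tensor products of the positive and of the negative entries of a list $\ul a$, then
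\begin{equation}\label{eq:rooted}
\cC^\pm(\ul a;x^+)=\cC(p,q\otimes x),\qquad \cC^\pm(\ul a;x^-)=\cC(p\otimes x,q).
\end{equation}

\section{Morphisms of dioperads and their traces}

We now recover a dioperad from its rooted operad and a right module. We use this to define twists and to describe spaces of morphisms.

\subsection{Dioperads as operads with a module}

Consider triples $(O,M,b)$, where $O\in\Op_{S^\pm}(\cV)$, $M$ is a right $O$-module, and $b$ is a family of elements $b_x$ of $M(x^+,x^-)$ indexed by $x\in S$. The triple is \emph{perfect} if the maps given by acting on $b_x$,
\[
O(\ul a;x^+)\to M(\ul a,x^-)\quad\text{and}\quad O(\ul a;x^-)\to M(x^+,\ul a),
\]
are equivalences for all $x$ and $\ul a$. A dioperad $P$ gives the perfect triple $(P^\pm,P\langle-\rangle,(\id_x)_x)$.

\begin{prop}[cf.\ \cite{Wil,Ste,ACP}]\label{prop:recognition}
This construction is an equivalence from $\Diop_S(\cV)$ to the full subcategory of perfect triples.
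\end{prop}

\begin{proof}
\emph{Step 1: the operad governing triples.} Define an operad $\gR$ in sets whose colors are the profiles and the \emph{rooted} profiles, that is, the colors of $\gOp_{S^\pm}$. The operations with rooted output are those of $\gOp_{S^\pm}$. An operation with unrooted output is given by a tree as in $\gDi_S$ together with a \emph{center}, which is a vertex or an edge. A central vertex is an unrooted input. Every other vertex is rooted at its edge leading to the center. Composition is substitution.

Discarding the trees centered at an edge leaves the operad governing pairs $(O,M)$. The tree without vertices gives a constant $b_x$, so we get a functor from $\Alg_\gR(\cV)$ to triples. Both categories are monadic over families of objects of $\cV$ indexed by the colors of $\gR$. A tree centered at an edge of color $x$ is the same as two rooted trees grafted on $b_x$. By (F1), the functor therefore preserves free objects. By (F2), it is an equivalence.

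\emph{Step 2: unary operations.} Forgetting roots and centers defines $f\colon\gR\to\gDi_S$, and $f^*$ is the construction of the statement. Let $f_1\colon\gR_1\to\gDi_1$ be the induced functor on categories of unary operations. Its target is a groupoid. Up to reordering, the noninvertible arrows of $\gR_1$ are those which forget a root, and they act by the maps in the definition of a perfect triple. The inclusion of the unrooted profiles is a fully faithful right adjoint of $f_1$. Hence $f_1^*$ identifies $\Fun(\gDi_1,\cV)$ with the functors on $\gR_1$ that invert all arrows. A triple is perfect exactly when its underlying functor is of this kind.

\emph{Step 3: free algebras.} For a color $c$ of $\gR$, consider the functor
\[
\Env(\gR_1)_{/c}\longrightarrow\Env(\gDi_1)_{/fc}
\]
between the indexing categories of (F1). Its target is the groupoid of trees with boundary $fc$. If $c$ is rooted, it is an equivalence. Otherwise, its homotopy fibre over a tree $T$ is the poset of vertices and edges of $T$, with $e<v$ when $e$ is incident to $v$. This poset is contractible because $T$ is a tree. In both cases the functor is cofinal.

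It follows that $f^*$ takes the free dioperad on $H\in\Fun(\gDi_1,\cV)$ to the free $\gR$-algebra on $f_1^*H$, which is in particular perfect. So dioperads and perfect triples are both monadic over $\Fun(\gDi_1,\cV)$, and $f^*$ preserves free objects. We conclude by (F2).
\end{proof}

\subsection{Twisted dioperads}

Let $O$ be a $\cV$-operad and $k$ one of its colors. Choose a map $z$ from $S^\pm$ to the colors of $O$, and \emph{pairings} $b_x\in O(zx^+,zx^-;k)$. These data give a triple $(z^*O,z^*O(-;k),b)$. If it is perfect, we say that the pairings are perfect, and we obtain a dioperad.

\begin{df}\label{df:UK}
Let $K\in\cC$ be invertible and put $x'=x\otimes K^{-1}$. The dioperad $\cU_K\cC$ is defined by $O=\cC^\pm$, $k=K^+$, and the pairings
\[
b_x\in\cC^\pm(x^+,x'^-;K^+)=\cC(x,x'\otimes K)
\]
given by the canonical equivalences.
\end{df}

These pairings are perfect by \eqref{eq:rooted}, since tensoring with $K$ is an equivalence. The underlying operad of $\cU_K\cC$ is $\cC^+$.

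Suppose instead that $\cC$ is \emph{$*$-autonomous}: it is closed, and it has an object $K$ such that $x\to x^{**}$ is always invertible, where $x^*=[x,K]$. Then the evaluations in $\cC^+(x,x^*;K)$ are perfect pairings. They define a dioperad $\overline\cU\cC$ with underlying operad $\cC^+$.

\begin{df}
A \emph{counit} of a dioperad $P$ is a color $K$ with an element $\kappa$ of $P(K;\emptyset)$ that induces equivalences $P(\ul x;\ul y,K)\simeq P(\ul x;\ul y)$. We then let $b_x\in P^\pm(x^+,x^-;K^+)$ be the operation with $\kappa\circ b_x\simeq\id_x$. The \emph{trace} of a morphism $\Phi\colon P\to Q$ is $\Phi(\kappa)$.
\end{df}

Both $\cU_K\cC$ and $\overline\cU\cC$ have the counit $(K,\id_K)$, and the two meanings of $b_x$ agree.

\begin{prop}\label{prop:trace}
Let $P,Q\in\Diop_S(\cV)$ and let $(K,\kappa)$ be a counit of $P$. Then $\Map(P,Q)$ is equivalent to the space of the following data:
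\begin{itemize}
\item a morphism $R\colon P^\pm\to Q^\pm$ in $\Op_{S^\pm}(\cV)$;
\item an element $\xi$ of $Q(K;\emptyset)$, which is the trace;
\item for each $x\in S$, a path $\xi\circ R(b_x)\simeq\id_x$ in $|Q(x;x)|$.
\end{itemize}
\end{prop}

\begin{proof}
Let $k$ be a color of a $\cV$-operad $O$. For any operad and module $(O',M')$ with the same colors, evaluation at $\id_k$ gives an equivalence
\begin{equation}\label{eq:yoneda}
\Map\bigl((O,O(-;k)),(O',M')\bigr)\simeq\Map(O,O')\times|M'(k)|.
\end{equation}
Indeed, both sides take sifted colimits in $O$ to limits, so we may assume that $O$ is free. By (F1), the pair $(O,O(-;k))$ is then free on the same generators together with one module generator in arity $(k)$.

By \eqref{eq:yoneda}, $\kappa$ defines a morphism of modules $P^\pm(-;K^+)\to P\langle-\rangle$, which is an equivalence by assumption. Now apply Proposition~\ref{prop:recognition} and use \eqref{eq:yoneda} again.
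\end{proof}

The equivalence of modules in this proof also shows that $\cU_\1\cC\simeq\cU\cC$.

We next compare these twists with those of \cite{MP}. Let $d\in\cV$ be invertible and let $\cN\subset\cV$ be the full subcategory on its integer tensor powers. The restriction $\mathrm{Tw}_d$ of $\cU_{d^{-1}}\cN$ to the color $\1$ has operations $d^{\otimes(m-1)}$, where $m$ is the number of outputs. We put $P\{d\}=P\otimes\mathrm{Tw}_d$, using the aritywise tensor product, and $P\{-d\}=P\{d^{-1}\}$.

\begin{lm}\label{lm:twist}
If $\cC$ contains the images of $d^{\pm1}$, then $(\cU_K\cC)\{d\}\simeq\cU_{K\otimes d^{-1}}\cC$. Moreover, $P\{d\}\{-d\}\simeq P$ naturally in $P$.
\end{lm}

\begin{proof}
By (F5), the unit $*\to\cN$ gives a morphism from the terminal dioperad in $\cS$ to $|\cU\cN|$. Its adjoint identifies the unit of the aritywise tensor product with the restriction of $\cU\cN$ to the color $\1$. Let $O=\cC^\pm\otimes\cN^\pm$, whose colors are pairs. Then $\cC^\pm$ is the restriction of $O$ to the colors $(a,\1^+)$.

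The dioperad $(\cU_K\cC)\{d\}$ is defined by perfect pairings in $O$ from $(x^+,\1^+)$ and $(x'^-,d^-)$ to $(K^+,(d^{-1})^+)$. By \eqref{eq:rooted}, the last two colors are equivalent to $((x'd)^-,\1^+)$ and $((Kd^{-1})^+,\1^+)$. By Corollary~\ref{cor:colors}(1), it is thus defined by perfect pairings in $\cC^\pm(x^+,(x'd)^-;(Kd^{-1})^+)$. Being perfect, these differ from the pairings of Definition~\ref{df:UK} by automorphisms of the colors $(x'd)^-$. A second application of the corollary proves the first claim.

For $\cC=\cN$, the first claim shows that $\mathrm{Tw}_d\otimes\mathrm{Tw}_{d^{-1}}$ is the unit. This proves the second claim.
\end{proof}

\subsection{Dioperads with duals}

An element of $P(x^*,x;\emptyset)$ is the same as a unary operation $x^{*+}\to x^-$ in $P^\pm$. We call it a \emph{duality} if this operation is an equivalence. Morphisms of dioperads preserve dualities. By \eqref{eq:rooted}, a map $x^*\otimes x\to K$ is a duality in $\cU_K\cC$ exactly when it exhibits $x^*$ as a dual of $x\otimes K^{-1}$. In $\overline\cU\cC$, it is a duality exactly when the induced map $x^*\to[x,K]$ is invertible.

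\begin{thm}\label{thm:duals}
Let $P$ be a dioperad with a counit $(K,\kappa)$. Suppose that each color $x$ has an operation $\ev_x\in P(x^*,x;K)$ such that $\kappa\circ\ev_x$ is a duality. Let $Q$ be a dioperad and $G\colon P^+\to Q^+$ a morphism of $\cV$-operads. Call an element $\xi$ of $Q(GK;\emptyset)$ \emph{nondegenerate} if every $\beta_x=\xi\circ G(\ev_x)$ is a duality. Then the trace identifies the space of extensions of $G$ to a morphism $P\to Q$ with the union of the nondegenerate components of $|Q(GK;\emptyset)|$.
\end{thm}

\begin{proof}
After pulling back $Q$, we may assume that $G$ is the identity on colors. Let $e_x\colon x^{*+}\to x^-$ be the equivalence given by $\kappa\circ\ev_x$, so that $b_x\circ e_x\simeq\ev_x$. By Corollary~\ref{cor:colors}(2), an extension $R\colon P^\pm\to Q^\pm$ of $G$ amounts to a family of dualities $f_x=R(e_x)$ in $Q$.

By Proposition~\ref{prop:trace}, the fibre of the trace over $\xi$ is the space of such families together with paths $\xi\circ R(b_x)\simeq\id_x$. Precomposition with the equivalence $f_x$ identifies these with paths $\beta_x\simeq f_x$. The fibre is therefore the product over $x$ of the spaces of dualities equipped with a path to $\beta_x$. Such a space is contractible if $\beta_x$ is a duality and empty otherwise.
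\end{proof}

\section{Frobenius monoidal structures from orientations}\label{sec:main}

This section proves Theorems~\ref{thm:A} and~\ref{thm:B}. Without duals, negative colors need not be equivalent to positive ones, so the argument of Theorem~\ref{thm:duals} does not apply.

\subsection{The categorical setting}

\begin{setting}\label{setting}
Let $F\colon\cD\to\cC$ be a symmetric monoidal functor between symmetric monoidal $\cV$-categories, and let $K\in\cC$ and $L\in\cD$ be invertible. We assume the following.
\begin{enumerate}
\item $F$ has a right adjoint $G$: there are arrows $c_x\colon FGx\to x$ inducing equivalences $\cD(p,Gx)\simeq\cC(Fp,x)$ in $\cV$.
\item The projection maps $\pi\colon q\otimes Gx\to G(Fq\otimes x)$, adjoint to $Fq\otimes c_x$, are equivalences.
\end{enumerate}
We write $x'=x\otimes K^{-1}$ for $x\in\cC$, and $y'=y\otimes L^{-1}$ for $y\in\cD$.
\end{setting}

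Put $\bC=(\cC^\pm)^\flat$ and $\bD=(\cD^\pm)^\flat$. Let $\bC^+=(\cC^+)^\flat$ and $\bD^+=(\cD^+)^\flat$ be their full suboperads on $\cW$ and the positive colors. The functor $F$ induces morphisms $\bD\to\bC$ and $\bD^+\to\bC^+$ under $\cW$. By (F3), the latter has a right adjoint, which is the identity on $\cW$ and sends $x^+$ to $(Gx)^+$. This is the usual lax symmetric monoidal structure on $G$. Recall that $\Frob_{K,L}(G)$ is the space of its extensions to a morphism $\cU_K\cC\to\cU_L\cD$.

\begin{df}
A morphism $\xi\colon GK\to L$ is an \emph{orientation} if, for all $x\in\cC$ and $q\in\cD$, the composite
\[
\textstyle\int_\xi\colon\ \cC(x,Fq\otimes K)\xrightarrow{\ G\ }\cD(Gx,G(Fq\otimes K))\xrightarrow{\ \pi^{-1}}\cD(Gx,q\otimes GK)\xrightarrow{\ \xi\ }\cD(Gx,q\otimes L)
\]
is an equivalence in $\cV$.
\end{df}

\begin{thm}\label{thm:main}
In Setting~\ref{setting}, the fibre of $\tr\colon\Frob_{K,L}(G)\to\Map(GK,L)$ over any orientation is contractible.
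\end{thm}

\begin{cor}\label{cor:algebras}
Let $d\in\cV$ be invertible, with $d^{\pm1}$ lying in $\cD$, and let $\xi\colon G\1\to d^{-1}$ be an orientation. For every dioperad $P$, the functor $G$ sends $P$-algebras in $\cC$ to $P\{-d\}$-algebras in $\cD$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lm:twist}, an algebra $P\to\cU\cC$ gives a morphism $P\to\cU_{d^{-1}}\cD\simeq(\cU\cD)\{d\}$. Twisting it by $-d$ gives $P\{-d\}\to\cU\cD$.
\end{proof}

\begin{cor}\label{cor:converse}
Suppose that $\cC$ is generated by its dualizable objects under enriched colimits preserved by $G$. Then $\tr$ is an equivalence from $\Frob_{K,L}(G)$ onto the space of orientations. This space is empty or a torsor under $\mathrm{Aut}(\1_\cC)$.
\end{cor}

\begin{proof}
Let $x$ be dualizable and put $x^*=x^\vee\otimes K$. For any $\xi$, the equivalences
\[
\cC(x,Fq\otimes K)\simeq\cC(\1,Fq\otimes x^*)\simeq\cD(\1,q\otimes Gx^*)
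\]
identify $\int_\xi$ with contraction against the pairing $\beta_x\colon Gx^*\otimes Gx\to GK\to L$. Suppose that $\xi$ is the trace of some $\Phi\in\Frob_{K,L}(G)$. Then $\beta_x$ is the image under $\Phi$ of a duality, so it is a duality, and $\int_\xi$ is an equivalence at $x$. Both the source and the target of $\int_\xi$ take the colimits in question to limits. Hence $\xi$ is an orientation, and the first claim follows from Theorem~\ref{thm:main}.

Taking $q=\1$, an orientation exhibits $K$ as representing $x\mapsto\Map(Gx,L)$. The orientations therefore form a torsor under $\mathrm{Aut}(K)\simeq\mathrm{Aut}(\1_\cC)$ as soon as one exists.
\end{proof}

For rigid $\cC$, this proof also shows that $\xi$ is an orientation if and only if all the $\beta_x$ are dualities. This is the definition used in \cite{MP}.

\paragraph*{Strategy of proof of Theorem~\ref{thm:main}.}
We will identify the fibre over $\xi$ with a groupoid of extensions $R\colon\bC\to\bD$ of $G$. Section~\ref{sub:adjoint} constructs one such extension $R_0$, as a right adjoint of $F\colon\bD\to\bC$. A morphism $R_0\to R$ is then the same as an extension of the unit $\id\to GF$ to the negative colors. Section~\ref{sub:extension} gives a criterion for such an extension to exist and be unique.

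\subsection{The right adjoint on rooted operads}\label{sub:adjoint}

\begin{lm}\label{lm:adjoint}
Let $\xi$ be an orientation. Then $F\colon\bD\to\bC$ has a right adjoint $R_0$ extending $G$. It satisfies $R_0(x'^-)=((Gx)')^-$ and $\xi\circ R_0(b_x)\simeq b_{Gx}$ for all $x\in\cC$.
\end{lm}

\begin{proof}
We check the hypothesis of (F3). For a color $v\in\cW$, take the identity of $v$. For $x^+$, take $c_x$. By \eqref{eq:rooted}, we need $\cD(p,q\otimes Gx)\to\cC(Fp,Fq\otimes x)$ to be invertible, and this is the projection formula.

Every negative color is equivalent to some $x'^-$. Put $y=(Gx)'$, and let $u\colon x\to Fy\otimes K$ be the morphism with $\int_\xi u=b_{Gx}$. Since $K$ is invertible, we have $u=(u'\otimes K)\circ b_x$ for some $u'\colon x'\to Fy$. We view $u'$ as a unary operation $(Fy)^-\to x'^-$. By \eqref{eq:rooted}, we must show that the first map in the sequence
\[
\cD(p\,y,q)\longrightarrow\cC(Fp\,x',Fq)\simeq\cC(Fp\,x,Fq\,K)\xrightarrow{\ \int_\xi\ }\cD(G(Fp\,x),qL)\simeq\cD(p\,Gx,qL),
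\]
given by $g\mapsto Fg\circ(Fp\otimes u')$, is an equivalence. All the other maps are equivalences. The image of $g$ in the third term is $(Fg\otimes K)\circ(Fp\otimes u)$. By naturality and associativity of the projection maps, its image in the last term is
\[
\textstyle(g\otimes L)\circ\bigl(p\otimes\int_\xi u\bigr)=(g\otimes L)\circ(p\otimes b_{Gx}).
\]
As $L$ and $b_{Gx}$ are invertible, the whole composite is an equivalence. Hence so is the first map, and $R_0$ exists. The adjunction restricts to $F\dashv G$ on the positive parts.

The operation $R_0(b_x)\colon Gx\to y\otimes GK$ is characterized by naturality of the counit, which reads
\[
(Fy\otimes c_K)\circ F(R_0b_x)=(u'\otimes K)\circ b_x\circ c_x=u\circ c_x.
\]
Thus $R_0(b_x)=\pi^{-1}\circ Gu$, and $\xi\circ R_0(b_x)=\int_\xi u=b_{Gx}$.
\end{proof}

\subsection{Extending transformations to the negative colors}\label{sub:extension}

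The next result concerns $\cD$ alone. For $y\in\cD$, let $\delta_y\in\bD(y^+,y^-;\1^+)$ be the operation given by $\id_y$. Let $\nabla_{y,z}\colon(y^+,z^+)\to(yz)^+$ be the operation given by $\id_{yz}$. We use the same notation in $\bC$.

\begin{prop}\label{prop:extension}
Let $T\colon\bD\to\bD$ be a morphism of operads, and let $\eta\colon\id|_{\bD^+}\to T|_{\bD^+}$ be a morphism in $\Alg_{\bD^+}(\bD)$. Suppose that, for every $y\in\cD$ and every list $\ul a$, the operation $T(\delta_y)\circ\eta_y\colon(y^+,Ty^-)\to T\1^+$ induces an equivalence
\begin{equation}\label{eq:hom}
\bD(\ul a;Ty^-)\longrightarrow\bD(y^+,\ul a;T\1^+).
\end{equation}
Then the space of extensions of $\eta$ to a morphism $\id\to T$ in $\Alg_\bD(\bD)$ is contractible.
\end{prop}

\begin{proof}
\emph{Step 1: a cocomplete target.} Let $\cE$ be the localization of $\PSh(\Env\bD)$ at the maps $(y^+,z^+,\ul a)\to((yz)^+,\ul a)$ given by $\nabla_{y,z}$. This set of maps is stable under tensoring with representables, so $\cE$ is presentably symmetric monoidal \cite[2.2.1.9]{HA}.

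The presheaf represented by a single color is local. For a signed color this follows from \eqref{eq:rooted}. For a color in $\cW$, the presheaf is empty on both ends of each of the maps. So the Yoneda embedding gives a fully faithful morphism of operads $h\colon\bD\to\cE$. Its restriction $\phi=h|_{\bD^+}$ satisfies
\begin{equation}\label{eq:strong}
\phi(y)\otimes\phi(z)\simeq\phi(yz)\qquad\text{for }y,z\in\cD,
\end{equation}
where we omit the sign $+$.

Write $A^+$ for the restriction to $\bD^+$ of a $\bD$-algebra $A$. Let $\cX^+=\Alg_{\bD^+}(\cE)_{\phi/}$, and let $\cX$ be the category of $A\in\Alg_\bD(\cE)$ equipped with a morphism $\phi\to A^+$. Both $h$ and $B=hT$ are objects of $\cX$, the latter through $\eta$. The space of extensions of $\eta$ is $\Map_\cX(h,B)$. Since $h^+$ is initial in $\cX^+$, it suffices to prove that
\begin{equation}\label{eq:restrict}
\Map_\cX(A,B)\longrightarrow\Map_{\cX^+}(A^+,B^+)
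\end{equation}
is an equivalence for $A=h$.

\emph{Step 2: free algebras on negative generators.} Let $w=(w_y)_{y\in\Ob\cD}$ be a family of objects of $\cE$. Let $\Fr(w)\in\cX$ be free on the generators $w_y$, placed in the colors $y^-$. Let $\Fr^+(w)\in\cX^+$ be free on the generators $w_y\otimes\phi(y)$, all placed in the color $\1^+$. The operations $\delta_y$ induce a morphism
\[
\gamma\colon\Fr^+(w)\longrightarrow\Fr(w)^+.
\]
We claim that $\gamma$ is an equivalence.

Both algebras are computed by (F1), applied to a morphism out of the operad $\bD^+\sqcup\Ob\cD$. At $v\in\cW$, both have the value $\phi(v)$. At $z^+$, both are colimits over the groupoid of finite lists $(y_1,\dots,y_n)$ and their permutations. The term at such a list is the tensor product of the corresponding generators with the colimit of $\phi$ over the category of elements of a presheaf on $\Env(\bD^+)$. These presheaves are, respectively,
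\[
\bD^+(-,\1^+,\dots,\1^+;z^+)\qquad\text{and}\qquad\bD(-,y_1^-,\dots,y_n^-;z^+).
\]
By \eqref{eq:rooted}, they are represented by $z^+$ and by $(y_1\cdots y_nz)^+$. The two terms are therefore
\begin{equation}\label{eq:terms}
\Bigl(\bigotimes_i w_{y_i}\otimes\phi(y_i)\Bigr)\otimes\phi(z)\qquad\text{and}\qquad\Bigl(\bigotimes_i w_{y_i}\Bigr)\otimes\phi(y_1\cdots y_nz).
\end{equation}
Inserting the $\delta_{y_i}$ into the unit constraint $(\1^+,\dots,\1^+,z^+)\to z^+$ yields the operation given by the identity of $y_1\cdots y_nz$. So $\gamma$ maps the first term to the second by the multiplication of $\phi$. This is invertible by \eqref{eq:strong}, which proves the claim.

For $A=\Fr(w)$, the map \eqref{eq:restrict} is consequently the product of the maps
\[
\Map(w_y,B(y^-))\longrightarrow\Map(w_y\otimes\phi(y),B(\1^+)).
\]
When $w_y=h(a_1)\otimes\dots\otimes h(a_k)$, this map is \eqref{eq:hom}. Such objects generate $\cE$ under colimits, so \eqref{eq:restrict} is an equivalence for every $A=\Fr(w)$.

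\emph{Step 3: resolving $h$.} Let $\cX_0\subset\cX$ be the full subcategory of those $A$ for which the maps
\[
\phi(v)\to A(v)\quad(v\in\cW),\qquad A(\1^+)\otimes\phi(z)\to A(z^+)\quad(z\in\cD)
\]
are equivalences. It is closed under sifted colimits. It contains $h$ by \eqref{eq:strong}, and it contains every $\Fr(w)$ by \eqref{eq:strong} and \eqref{eq:terms}.

Consider the functor on $\cX_0$ given by evaluation at all negative colors. It preserves sifted colimits and has the left adjoint $\Fr$. It is also conservative. Indeed, $\1^-\simeq\1^+$ in $\bD$, and the displayed equivalences determine the remaining values of $A$ from $A(\1^+)$. By (F2), $h$ is thus a geometric realization of objects $\Fr(w)$. Both sides of \eqref{eq:restrict} take geometric realizations in $A$ to limits, so \eqref{eq:restrict} is an equivalence for $A=h$.
\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
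Fix an orientation $\xi$.

\emph{Step 1: description of the fibre.} Let $\Ext$ be the fibre of $\Alg_\bC(\bD)\to\Alg_{\bC^+}(\bD)$ over $G$. By Proposition~\ref{prop:trace} and Lemma~\ref{lm:collage}, the fibre $\tr^{-1}(\xi)$ is the space of objects $R\in\Ext$ equipped, for each $x\in\cC$, with an equivalence and a path
\[
\alpha_x\colon R(x'^-)\to((Gx)')^-,\qquad b_{Gx}\circ\alpha_x\simeq\xi\circ R(b_x).
\]
Since $b_{Gx}$ is perfect, the space of \emph{morphisms} $\alpha_x$ equipped with such a path is contractible for every $R$. Call $R$ \emph{normal} if all these morphisms $\alpha_x^R$ are invertible. Then $\tr^{-1}(\xi)$ is the space of normal objects of $\Ext$.

A morphism $\theta\colon R\to\widetilde R$ in $\Ext$ is the identity on $\bC^+$. Its naturality with respect to $b_x$ gives $\alpha^R_x=\alpha^{\widetilde R}_x\circ\theta_{x'^-}$. Hence every morphism between normal objects is invertible. By Lemma~\ref{lm:adjoint}, $R_0$ is normal, which proves existence. It remains to show that $\Map_{\Ext}(R_0,R)$ is contractible for every normal $R$.

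\emph{Step 2: reduction to the unit.} Precomposition with the adjunction $F\dashv R_0$ gives an equivalence
\[
\Map_{\Alg_\bC(\bD)}(R_0,R)\simeq\Map_{\Alg_\bD(\bD)}(\id,RF).
\]
The restricted adjunction $F\dashv G$ gives a compatible equivalence on the positive parts, under which $\id_G$ corresponds to the unit $\eta\colon\id\to GF$. Passing to fibres, $\Map_{\Ext}(R_0,R)$ is the space of extensions of $\eta$ to a morphism $\id\to RF$. By Proposition~\ref{prop:extension}, it suffices to prove that \eqref{eq:hom} is an equivalence for $T=RF$. Note that $T\1^+=(G\1)^+$.

\emph{Step 3: verification of the criterion.} Let $\mu=\xi\circ G(\nabla_{\1,K})\colon((G\1)^+,(GK)^+)\to L^+$. Composition with $\mu$ gives a map
\begin{equation}\label{eq:mu}
\bD(\ul a;(G\1)^+)\longrightarrow\bD(\ul a,(GK)^+;L^+).
\end{equation}
It is an equivalence, because it is induced by the composite
\[
\cD(p,q\,G\1)\simeq\cC(Fp,Fq)\simeq\cC(Fp\,K,Fq\,K)\xrightarrow{\ \int_\xi\ }\cD(G(Fp\,K),qL)\simeq\cD(p\,GK,qL).
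\]
Here we use that $G(\nabla_{\1,K})$ is the map $G(c_\1\otimes K)\circ\pi\colon G\1\otimes GK\to GK$.

It is therefore enough to show that \eqref{eq:hom} becomes an equivalence after composing with \eqref{eq:mu}, taken for the list $(y^+,\ul a)$. The resulting map $\bD(\ul a;Ty^-)\to\bD(y^+,\ul a,(GK)^+;L^+)$ is composition with the ternary operation
\[
\tau=\xi\circ R(\nabla_{\1,K}\circ\delta_{Fy})\circ\eta_y.
\]
Put $x=Fy\otimes K$ and identify $x'$ with $Fy$, so that $Ty^-=R(x'^-)$. In $\bC$ we have $\nabla_{\1,K}\circ\delta_{Fy}=b_x\circ\nabla_{Fy,K}$, since both operations are given by the identity of $Fy\otimes K$. Therefore
\[
\tau=\bigl(\xi\circ R(b_x)\bigr)\circ\bigl(G(\nabla_{Fy,K})\circ\eta_y\bigr).
\]
The first factor is $b_{Gx}\circ\alpha_x$. The second is the operation $(y^+,(GK)^+)\to(Gx)^+$ given by the projection map $\pi$. So our map factors as
\[
\bD(\ul a;R(x'^-))\longrightarrow\bD((Gx)^+,\ul a;L^+)\longrightarrow\bD(y^+,(GK)^+,\ul a;L^+).
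\]
The first arrow is invertible because $b_{Gx}$ is perfect and $R$ is normal. The second is invertible by the projection formula. This completes the proof.
\end{proof}

\section{Applications}

We first answer the question of \cite{MP} about derived stacks. We then give two examples outside the rigid setting, and two limits on further generalization.

\begin{cor}
Let $X$ be an $\mathcal O$-compact derived stack over $k$ with an orientation $[X]\colon\Gamma(X,\mathcal O_X)\to k[-d]$, in the sense of \cite[\S2.1]{PTVV}. The lax symmetric monoidal functor $\Gamma$ extends to a morphism of $k$-linear dioperads
\[
\cU\Perf(X)\longrightarrow(\cU\Perf(k))\{k[d]\}
\]
with trace $[X]$, uniquely up to contractible choice.
\end{cor}

\begin{proof}
Take $\cV=\Mod_k$. By $\mathcal O$-compactness, $\Gamma$ preserves perfect complexes, so it is right adjoint to the pullback $\Perf(k)\to\Perf(X)$. Both categories are rigid, so the projection formula holds. By definition of $[X]$, the pairings $\Gamma(X,E^\vee)\otimes\Gamma(X,E)\to k[-d]$ are dualities, so $[X]$ is an orientation in our sense. Apply Theorem~\ref{thm:main} and Lemma~\ref{lm:twist}.
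\end{proof}

\begin{ex}[Arbitrary local systems]
Let $M$ be a closed smooth $n$-manifold and $\Lambda$ a commutative ring spectrum. Take $\cD=\Mod_\Lambda$ and $\cC=\Fun(M,\Mod_\Lambda)$, with $F$ the constant functor and $G=\lim_M$. As $M$ is a finite complex, the projection formula holds. Put $K=\Lambda\otimes S^{TM}$. Atiyah duality is a $\Lambda$-linear equivalence $Gx\simeq\colim_M(x\otimes K^{-1})$. So $G$ has the $\Lambda$-linear right adjoint $q\mapsto Fq\otimes K$, and the counit $GK\to\Lambda$ is an orientation. Theorem~\ref{thm:main} gives a morphism $\cU_K\cC\to\cU\cD$.

If $M$ is $\Lambda$-oriented, then $K\simeq\Sigma^n\Lambda$ and Corollary~\ref{cor:algebras} applies with $d=\Sigma^n\Lambda$. The cochains of $M$ with coefficients in a $P$-algebra in local systems thus form a $P\{-d\}$-algebra, with no finiteness assumption on the fibres.
\end{ex}

\begin{ex}[Manifolds with boundary]
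Let $M$ be a compact oriented $n$-manifold with boundary and $\cC=\Fun(M,\Perf(k))$. Give $\cD=\Fun([1],\Perf(k))$ the pointwise tensor product. It is $*$-autonomous with dualizing object $L=(0\to k[1-n])$. The dual of $a=(a_0\to a_1)$ is $\mathrm{fib}(a)^\vee[-n]\to a_1^\vee[1-n]$.

The functor $Gx=(\Gamma(M,x)\to\Gamma(\partial M,x))$ is lax symmetric monoidal, and the relative fundamental class is a map $G\1\to L$. Its nondegeneracy amounts to Lefschetz duality for $M$ and Poincar\'e duality for $\partial M$. By Theorem~\ref{thm:duals}, $G$ extends uniquely to a morphism $\cU\cC\to\overline\cU\cD$ with this trace.
\end{ex}

\begin{rk}[Sharpness]\label{rk:sharp}
Corollary~\ref{cor:converse} fails without the generation hypothesis. Let $\cD=\Perf(k)$ and $\cC=\Fun([1],\cD)$ with the pointwise product, and let $F$ be the constant functor. Its right adjoint $G(x_0\to x_1)=x_0$ satisfies the projection formula. It is symmetric monoidal, so it induces a morphism $\cU\cC\to\cU\cD$ with trace $\id_k$. But $\int_{\id}$ is the restriction map $\cD(x_1,q)\to\cD(x_0,q)$, so this trace is not an orientation. We do not classify the structures with such traces.

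Theorem~\ref{thm:main} also fails for properads. Take $\cC=\Perf(k[t]/t^2)$ and $\cD=\Perf(k)$, with the orientation $\xi(a+bt)=b$. On the unit of $\cC$, comultiplication followed by multiplication is the identity. On $G\1=k[t]/t^2$, the same composite is multiplication by $2t$. So the morphism of dioperads does not preserve composition along two edges.
\end{rk}

\end{document}
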